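\documentclass[10pt]{amsart}
\usepackage{amssymb}
\title[Optimal Exponents]
{Optimal Exponents for Sublinear Equivalences of Nilpotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Primary: 20F69; Secondary: 22E25, 20F18, 37A20.}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\opn}{\operatorname}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wav}{\operatorname{wav}}

\begin{document}

\begin{abstract}
For a large class of central products, we find the smallest possible
error term in a sublinear bilipschitz equivalence between a nilpotent
Lie group and its asymptotic cone. This answers a question of Llosa
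Isenrich, Pallier and Tessera. For central products of filiform groups
we also locate the critical exponent of $L^p$ measure equivalence in an
interval of length one. The lower bounds on the error term, and the
upper bounds on $p$, rest on Yekutieli's weighted average.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $G$ be a simply connected nilpotent real Lie group, and let
$\gr G$ be the Carnot group associated to its lower central series.
Both are given left invariant Riemannian metrics. Let $v \geq 0$ be a
nondecreasing sublinear function. Following Cornulier \cite{Co}, a map
$F : \gr G \to G$ is a {\em sublinear bilipschitz equivalence with
error $v$}, or a $v$-SBE, if there is a constant $M$ such that
\[ M^{-1} d(x,y) - v(r) \leq d(F(x), F(y)) \leq M d(x,y) + v(r) \]
for all $x, y$ in the ball of radius $r$ about the identity, and every
point in the corresponding ball of $G$ is within $v(r)$ of the image.
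Let $e(G)$ be the infimum of the numbers $e \geq 0$ for which a $v$-SBE
exists with $v(r) = O(r^e)$. We compute this number in the following
situation.

\begin{thm} \label{thm0.1}
Let $\mf{a}$ and $\mf{b}$ be Carnot Lie algebras, and let
$z \in \mf{a}_j$ and $z' \in \mf{b}_i$ be nonzero central elements,
where $2 \leq i < j$. Assume that $z$ is split. Let $G$ be the group
with Lie algebra $(\mf{a} \oplus \mf{b}) / \R (z - z')$, and put
\[ e := \frac{i-1}{j-1} . \]
Then there is a $v$-SBE $\gr G \to G$ with $v(r) = O(r^e)$, and every
$v$-SBE $\gr G \to G$ satisfies $\liminf_{r \to \infty} v(r) / r^e > 0$.
In particular $e(G) = e$, and the infimum is attained.
\end{thm}

A ``Carnot Lie algebra'' is a finite dimensional graded Lie algebra
$\mf{a} = \bigoplus_{l \geq 1} \mf{a}_l$ generated by $\mf{a}_1$.
``Split'' means that $\mf{a} = \mf{c} \ltimes \mf{n}$, where $\mf{c}$
is a graded subalgebra, $\mf{n}$ is a graded ideal, $z \in \mf{n}$ and
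$z \notin [\mf{n}, \mf{n}]$. For instance the corner element in the
algebra of strictly upper triangular matrices is split, with $\mf{n}$
the last column. Nothing is assumed about $z'$.

The basic example is the filiform algebra $\mf{l}_m$, with basis
$x_1, \ldots, x_m$ and brackets $[x_1, x_l] = x_{l+1}$ for
$2 \leq l < m$. The element $x_m$ has degree $m-1$ and is split, with
$\mf{c} = \R x_1$ and $\mf{n} = \opn{span}(x_2, \ldots, x_m)$. For
$m > n \geq 3$ let $G_{m,n}$ be the group obtained from $\mf{l}_m$ and
$\mf{l}_n$. It has a lattice.

\begin{cor} \label{cor0.2}
One has $e(G_{m,n}) = (n-2)/(m-2)$. Hence every rational number in
$(0,1)$ is equal to $e(G)$ for some $G$ with a lattice.
\end{cor}

Here is what was known. Cornulier \cite[Theorem 1.21]{Co} gave an upper
bound for $e(G)$, which for $G_{m,n}$ is $(n-1)/(m-1)$. Llosa Isenrich,
Pallier and Tessera \cite{LPT} used Dehn functions to prove
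$e(G_{m,m-1}) \geq 1/(2m)$. They asked for the precise asymptotics of
this exponent, and whether it tends to $0$. By the corollary it equals
$(m-3)/(m-2)$, so it tends to $1$. Garc\'ia-Mej\'ia, Llosa Isenrich and
Pallier \cite{GLP} obtained lower bounds for more central products,
which have the right order of magnitude when $n = 3$. We know of no
earlier determination of a nonzero value of $e(G)$.

Two of our bounds apply to general groups. Theorem \ref{thm2.1} lowers
Cornulier's bound for every $G$ that is not Carnot. Corollary
\ref{cor3.1} gives an explicit positive lower bound whenever the Lie
algebras of $G$ and $\gr G$ have different Betti numbers.

There is a parallel problem in ergodic theory. Delabie, Llosa Isenrich
and Tessera \cite{DLT} ask to compute or estimate the supremum
$p_{\mathrm{ME}}(G,H)$ of the numbers $p$ for which $G$ and $H$ are
$L^p$ measure equivalent. They prove that
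$\frac{m-1}{n-1} \leq p_{\mathrm{ME}}(G_{m,n}, \gr G_{m,n}) \leq m$.
We do not find the exact value, but we come within $1$ of it.

\begin{thm} \label{thm0.3}
In the situation of Theorem \ref{thm0.1}, assume $\dim \mf{c} = 1$.
Then $G$ and $\gr G$ are not $L^p$ measure equivalent for
$p \geq 1 + j/i$. Consequently
\[ \frac{m-1}{n-1} \leq p_{\mathrm{ME}}(G_{m,n}, \gr G_{m,n})
\leq \frac{m-1}{n-1} + 1 . \]
\end{thm}

Both problems are quantitative forms of the conjecture that
quasi-isometric simply connected nilpotent Lie groups are isomorphic.
We do not prove that conjecture. (A proof is announced in \cite{Da}, but
its main statement, about integrable measure equivalence, is
incompatible with \cite{DLT}. We do not use it.)

Let us outline the method. An SBE need not be continuous. We replace it
by a smooth map at each scale, gluing its values by means of the
weighted average of Yekutieli \cite{Ye}. The simplicial property of this
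average joins the maps at consecutive scales by controlled homotopies.
We then pull back differential forms and apply Stokes' theorem. To get
the sharp exponent, the cutoff in the direction of $\mf{c}$ is placed on
the target, where it is part of a closed form and creates no boundary
term.

Centers of mass in nilpotent groups go back to Buser and Karcher
\cite{BK}. Mollifying by a center of mass and estimating pullbacks by
weights is an idea of Kleiner, M\"uller and Xie \cite{KMX}; weights of
forms were used earlier by Gromov \cite{Gr} and Rumin \cite{Ru}. The use
of cohomology in this subject is due to Shalom \cite{Sh} and Sauer
\cite{Sa}.

\section{Smoothing by Weighted Averages}
\label{sec1}

Let $\mf{g} = \mf{g}^1 \supset \mf{g}^2 \supset \cdots$ be the lower
central series of the Lie algebra of $G$. Choose subspaces $V_l$ with
$\mf{g}^l = V_l \oplus \mf{g}^{l+1}$, and write $V := \bigoplus V_l$.
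For $t > 0$ let $\delta_t$ act on $V_l$ by $t^l$. The bracket
\[ [x,y]_\ep := \delta_\ep [\delta_\ep^{-1} x, \delta_\ep^{-1} y] \]
is polynomial in $\ep$. Let $G_\ep$ be the space $V$ with the
corresponding Campbell-Baker-Hausdorff product. Thus $G_1 = G$,
$G_0 = \gr G$, and $\delta_t : G_\ep \to G_{t \ep}$ is an isomorphism.

We write $a \lesssim b$ if $a$ is at most a constant times $b$. The
constant may depend on the fixed data, but never on $\ep \in [0,1]$ or
on a scale parameter.

Put $|x| := \max_l \| x_l \|^{1/l}$ and $D_\ep(x,y) := |x^{-1} y|$, the
product being taken in $G_\ep$. Then
$D_{t\ep}(\delta_t x, \delta_t y) = t D_\ep(x,y)$. The function $D_0$ is
comparable to the Carnot-Carath\'eodory metric. By Guivarc'h \cite{Gu},
the Riemannian distance $d_\ep$ of $G_\ep$ satisfies
\begin{equation} \label{eqn1.1}
1 + D_\ep \lesssim 1 + d_\ep \lesssim 1 + D_\ep
\qquad (\ep = 0, 1) .
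\end{equation}

Fix a homogeneous basis of $V$, with degrees $w_a$, and let
$Q := \sum w_a$. We denote by $X_a$ the corresponding left invariant
frame of $G_0$, and by $\theta^a_\ep$ the left invariant coframe of
$G_\ep$. One has $\delta_t^* \theta^a_{t\ep} = t^{w_a} \theta^a_\ep$. For
a multi-index $I$ let $w(I) := \sum_{a \in I} w_a$.

\begin{dfn}
A form on $G_0$ has {\em weight $\geq w$} if it involves only the
$\theta_0^I$ with $w(I) \geq w$. A smooth family of forms
$\{ \beta_\ep \}_{\ep \in [0,1]}$ on $V$ has {\em weight $\geq w$} if,
for $w(I) < w$, the coefficient of $\theta_\ep^I$ in $\beta_\ep$ is
$O(\ep^{w - w(I)})$, locally uniformly on $V$.
\end{dfn}

The next lemma is the case of \cite{Ye} that we need. We repeat the
construction in order to see its dependence on $\ep$.

\begin{lem} \label{lem1.1}
Given points $g_0, \ldots, g_q \in G_\ep$ and real weights
$t_0, \ldots, t_q$ with sum $1$, there is a point
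$\wav_\ep(t; g) \in G_\ep$ with these properties.
\begin{enumerate}
\item It is a polynomial function of $(\ep, t, g)$.
\item It is symmetric in the pairs $(t_a, g_a)$, a pair with $t_a = 0$
may be omitted, and for $q = 0$ it equals $g_0$.
\item It commutes with left translations and with the dilations
$\delta_u : G_\ep \to G_{u\ep}$.
\item If $\xi : G_\ep \to \R$ is a Lie group homomorphism, then
$\xi(\wav_\ep(t;g)) = \sum t_a \xi(g_a)$.
\end{enumerate}
\end{lem}

\begin{proof}
Replace each $g_a$ by
\[ g'_a := g_a \cdot \exp \Big( \sum_b t_b \log (g_a^{-1} g_b) \Big) . \]
Let $G^l$ be the normal subgroup with Lie algebra
$\bigoplus_{l' \geq l} V_{l'}$. Suppose $g_a = g_0 \exp(u_a)$ with all
$\exp(u_a) \in G^l$. Since $G^l$ is central modulo $G^{l+1}$, every
$g'_a$ is congruent to $g_0 \exp(\sum t_b u_b)$ modulo $G^{l+1}$. So
after $\dim V$ iterations all the points coincide, and we define
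$\wav_\ep(t;g)$ to be their common value. Properties (1)-(4) can be read
off the formula.
\end{proof}

Choose a maximal $1$-separated set $\Lambda \subset G_0$ for the
Carnot-Carath\'eodory metric. Choose a smooth partition of unity
$\{ \psi_\lambda \}_{\lambda \in \Lambda}$, with $\psi_\lambda$ supported
in the ball of radius $2$ about $\lambda$, and with the
$X_b \psi_\lambda$ uniformly bounded. The supports have bounded
multiplicity. Given a map $f$ from a subset of $G_0$ to $G_\ep$, and a
scale $s > 0$, let $f^s(x)$ be the weighted average of the points
$f(\delta_s \lambda)$ with the weights $\psi_\lambda(\delta_{1/s} x)$.
By Lemma \ref{lem1.1}(1,2) the map $f^s$ is smooth.

\begin{lem} \label{lem1.2}
Let $K \subset G_0$ be compact, and let
$0 \leq \ep \leq \sigma \leq s \leq 1$ with $s > 0$. Suppose that $f$ is
defined on a sufficiently large ball, depending only on $K$, and
satisfies
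\[ D_\ep(f(x), f(y)) \leq L D_0(x,y) + \sigma . \]
Then near $K$ there is a smooth homotopy $h(x, \tau)$,
$\tau \in [0,1]$, from $f^s$ to $f^{2s}$, such that
\begin{equation} \label{eqn1.2}
\begin{gathered}
|\theta^a_\ep(X_b h)| \lesssim s^{w_a - w_b} , \qquad
|\theta^a_\ep(\partial_\tau h)| \lesssim s^{w_a} , \\
D_\ep(f(x), h(x,\tau)) \lesssim s .
\end{gathered}
\end{equation}
If $\ep = 0$ and $f$ is the identity, there is also such a homotopy from
$f^s$ to $f$.
\end{lem}

\begin{proof}
Let $h(x,\tau)$ be the average of the points $f(\delta_s \lambda)$ and
$f(\delta_{2s} \lambda)$, with the respective weights
$(1-\tau) \psi_\lambda(\delta_{1/s} x)$ and
$\tau \psi_\lambda(\delta_{1/2s} x)$. By Lemma \ref{lem1.1}(2) it has the
required ends.

Near a point $x_0$ only boundedly many points contribute. Since
$\sigma \leq s$, they are all within $D_\ep$-distance $\lesssim s$ of
$f(x_0)$. Translate by $f(x_0)^{-1}$ and apply $\delta_{1/s}$. The points
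are now in a fixed compact subset of $G_{\ep/s}$, and
$\ep / s \in [0,1]$. By Lemma \ref{lem1.1}(1) their average is bounded,
and so are its derivatives with respect to the weights. The derivatives
of the weights are $\lesssim s^{-w_b}$ along $X_b$, and bounded along
$\partial_\tau$. Applying $\delta_s$ and Lemma \ref{lem1.1}(3) we get
(\ref{eqn1.2}).

For the last assertion, use the single point $x$, with weight $\tau$, in
place of the second family of points. Its rescaled position
$\delta_{1/s}(x_0^{-1} x)$ has derivative $\lesssim s^{-w_b}$ along
$X_b$, so the same estimates hold.
\end{proof}

Suppose that $\{ \beta_\ep \}$ has weight $\geq w$, and that $f(K)$ stays
in a fixed bounded set. Expanding determinants, and using
(\ref{eqn1.2}) and $\ep \leq s \leq 1$, we obtain on $K$
\begin{equation} \label{eqn1.3}
|(h^* \beta_\ep)(X_J)| \lesssim s^{w - w(J)} , \qquad
|(h^* \beta_\ep)(\partial_\tau, X_J)| \lesssim s^{w - w(J)}
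\end{equation}
for multi-indices $J$ of the appropriate lengths.

\section{The Upper Bound}
\label{sec2}

Call a pair of integers $i < j$ a {\em defect} of the grading
$V = \bigoplus V_l$ if some iterated bracket in $\mf{g}$ of homogeneous
elements, whose degrees add up to $i$, has a nonzero component in $V_j$.
A group that is not Carnot has a defect for every grading. In these
terms the bound in \cite{Co} is the maximum of $i/j$ over the defects,
for the best choice of grading.

\begin{thm} \label{thm2.1}
Let $e$ be the maximum of $(i-1)/(j-1)$ over all defects, or $0$ if there
are none. Then the identity map of $V$ is a $v$-SBE $G_0 \to G_1$ with
$v(r) = O(r^e)$.
\end{thm}

\begin{proof}
The left Maurer-Cartan form of $G_\ep$ is $J_\ep(x) \, \mathrm{d} x$,
where
\[ J_\ep(x) = \sum_{l \geq 0} \frac{(-1)^l}{(l+1)!}
(\opn{ad}_\ep x)^l . \]
An iterated bracket of homogeneous elements for $\ep = 0$ is the
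component of lowest possible degree of the same bracket for $\ep = 1$.
Hence the block $V_b \to V_j$ of $J_1 - J_0$ is a sum of polynomials of
weighted degree $i - b \geq 0$, where $(i,j)$ is a defect. The block
$V_{b'} \to V_b$ of $J_0^{-1}$ has weighted degree $b - b'$. So the same
description holds for the blocks of $J_1 J_0^{-1} - 1$.

Let $r \geq 1$, $\rho := r^e$ and $|x| \lesssim r$. For a defect $(i,j)$
and $1 \leq b \leq i$ one has $(i-b)/(j-b) \leq e$, that is
$r^{i-b} \leq \rho^{j-b}$. Therefore the unipotent triangular matrix
$\delta_\rho^{-1} J_1 J_0^{-1} \delta_\rho$ is bounded, and so is its
inverse.

Take two points in a ball of radius $r$ about the identity, and join them
by a unit speed geodesic for one of the metrics $d_0$, $d_1$. By
(\ref{eqn1.1}) it stays in the region $|x| \lesssim r$. Its velocity in
the left invariant frame of the other group $G_\ep$ has components
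$\lesssim \rho^{l-1}$ in $V_l$. Cut it into arcs of duration at most
$\rho$. After applying $\delta_{1/\rho}$ and dividing time by $\rho$,
each arc is a curve of bounded speed and duration at most $1$ in
$G_{\ep/\rho}$. Hence the ends of the original arc are at distance
$\lesssim \rho$ in $G_\ep$. Adding up, $d_1 \lesssim d_0 + \rho$ and
$d_0 \lesssim d_1 + \rho$ for our two points.
\end{proof}

\section{An Obstruction}
\label{sec3}

We first normalize a given SBE. For this we use Pansu's theorem
\cite{Pa}: a Lipschitz map $f$ from an open subset of a Carnot group to a
Carnot group is differentiable at almost every point $x_0$, in the sense
that the maps $x \mapsto \delta_{1/t}(f(x_0)^{-1} f(x_0 \, \delta_t x))$
converge locally uniformly, as $t \to 0$, to a graded homomorphism.

\begin{lem} \label{lem3.1}
Let $0 < e < 1$, and suppose there is a $v$-SBE $F : G_0 \to G_1$ with
$\liminf v(r)/r^e = 0$. Then there are a constant $L$, numbers
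$0 < \ep_n \leq \sigma_n$ with $\ep_n \to 0$ and
$\sigma_n = o(\ep_n^{1-e})$, and maps $f_n$ into $G_{\ep_n}$, defined on
balls exhausting $G_0$, such that
\[ D_{\ep_n}(f_n(x), f_n(y)) \leq L D_0(x,y) + \sigma_n , \]
and $f_n$ converges locally uniformly to the identity map of $V$.
\end{lem}

\begin{proof}
We may assume that $F$ preserves the identity element. Choose
$r_n \to \infty$ with $v(r_n) = o(r_n^e)$. Let $R_n$ be a small fixed
multiple of $r_n$, so that $\{ |x| \leq R_n \}$ is inside the ball of
radius $r_n$. Put $\ep_n := 1/R_n$ and
$F_n := \delta_{\ep_n} \circ F \circ \delta_{R_n}$. By (\ref{eqn1.1}), on
$\{ |x| \leq 1 \}$ we have
\[ L^{-1} D_0(x,y) - \sigma_n \leq D_{\ep_n}(F_n(x), F_n(y))
\leq L D_0(x,y) + \sigma_n , \]
where $\sigma_n$ is a large fixed multiple of $(v(r_n) + 1)\ep_n$. Thus
$\ep_n \leq \sigma_n = o(\ep_n^{1-e})$.

A subsequence of the $F_n$ converges uniformly to a bilipschitz embedding
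$f$ into $G_0$. Let $x_0$ be an interior point at which $f$ is
differentiable. The differential $P$ is injective, so it is a graded
automorphism of $G_0$. The maps
\[ f_{n,t}(x) := \delta_{1/t} \bigl( F_n(x_0)^{-1}
F_n(x_0 \, \delta_t P^{-1} x) \bigr) \in G_{\ep_n / t} \]
satisfy the required inequality, with a new constant $L$ and with
parameters $\ep_n / t$ and $\sigma_n / t$. They converge to the identity
when first $n \to \infty$ and then $t \to 0$. It remains to take
$t = t_n$ tending to $0$ slowly enough.
\end{proof}

\begin{thm} \label{thm3.1}
Let $w$ be an integer and let $k, l \geq 1$. Let $\{ \alpha_\ep \}$ and
$\{ \gamma_\ep \}$ be smooth families of forms on $V$, supported in a
closed set $S$, and let $\Phi$ be a compactly supported smooth form on
$G_0$. Assume the following.
\begin{enumerate}
\item $\mathrm{d} \alpha_\ep = \ep^k \gamma_\ep$.
\item $\{ \alpha_\ep \}$ has weight $\geq w + k$, and $\{ \gamma_\ep \}$
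has weight $\geq w$.
\item $\mathrm{d} \Phi$ has weight $\geq Q - w + l$ on an open
neighborhood $U$ of $S$.
\item $\int \gamma_0 \wedge \Phi \neq 0$.
\end{enumerate}
Then every $v$-SBE $G_0 \to G_1$ satisfies
$\liminf v(r) / r^{l/(k+l)} > 0$.
\end{thm}

\begin{proof}
Suppose not, and apply Lemma \ref{lem3.1} with $e = l/(k+l)$. Then
\begin{equation} \label{eqn3.1}
\sigma_n^{k+l} = o(\ep_n^k) .
\end{equation}
By (1) the forms $\gamma_\ep$ are closed for $\ep > 0$, and hence for
$\ep = 0$ as well. Let $K$ be the support of $\Phi$, and define
\[ I_n(s) := \int (f_n^s)^* \gamma_{\ep_n} \wedge \Phi . \]
Let $s_n$ be the power of $2$ with $\sigma_n \leq s_n < 2 \sigma_n$, and
let $s_0$ be a small power of $2$, independent of $n$. We take $n$ large
and consider the powers $s$ of $2$ between $s_n$ and $s_0$.

The compact set $K - U$ is disjoint from $S$. By the last estimate in
(\ref{eqn1.2}), all our maps and homotopies send it outside $S$, if $s_0$
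is small and $n$ is large. So in an integral of a pulled back form against
$\mathrm{d} \Phi$, only $U$ contributes. There, by (3), only the
components of the pulled back form on the $X_J$ with
\begin{equation} \label{eqn3.2}
w(J) \leq w - l
\end{equation}
play a role.

At the smallest scale, Stokes' theorem, (\ref{eqn1.3}) and (\ref{eqn3.2})
give
\[ \ep_n^k \, |I_n(s_n)| =
\Big| \int (f_n^{s_n})^* \alpha_{\ep_n} \wedge \mathrm{d} \Phi \Big|
\lesssim s_n^{k+l} . \]
So $I_n(s_n) \to 0$ by (\ref{eqn3.1}).

Next let $h$ be the homotopy from $f_n^s$ to $f_n^{2s}$. Since
$\gamma_{\ep_n}$ is closed, the difference of its two pullbacks is the
differential of
$\int_0^1 \iota_{\partial_\tau} h^* \gamma_{\ep_n} \, \mathrm{d} \tau$.
Using Stokes' theorem, (\ref{eqn1.3}) and (\ref{eqn3.2}) again, we get
$|I_n(2s) - I_n(s)| \lesssim s^l$. Summing over the scales,
\[ |I_n(s_0) - I_n(s_n)| \lesssim s_0^l , \]
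with a constant independent of $n$ and $s_0$.

On $K$ the map $f_n^{s_0}$ involves only finitely many values of $f_n$.
By Lemma \ref{lem1.1}(1) it converges in $\mathrm{C}^1$ to
$\mathrm{id}^{s_0}$, the smoothing of the identity map of $G_0$. Thus
\[ \Big| \int (\mathrm{id}^{s_0})^* \gamma_0 \wedge \Phi \Big|
\lesssim s_0^l . \]
The last homotopy of Lemma \ref{lem1.2} shows, in the same way, that this
integral differs from $\int \gamma_0 \wedge \Phi$ by $O(s_0^l)$. Letting
$s_0 \to 0$ we contradict (4).
\end{proof}

The simplest application is a quantitative form of Shalom's theorem on
Betti numbers \cite{Sh}, for the pair $(G, \gr G)$.

\begin{cor} \label{cor3.1}
If $\mf{g}$ and $\gr \mf{g}$ do not have the same Betti numbers, then
$e(G) \geq 1/Q$.
\end{cor}

\begin{proof}
Filter the complex $\bigwedge \mf{g}^*$ by the subspaces $W_u$ spanned by
the $\theta^I_1$ with $w(I) \leq u$. The spectral sequence starts with the
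cohomology of $\gr \mf{g}$, and by hypothesis it does not degenerate. So
there are $k \geq 1$ and $\alpha \in W_{w+k}$ such that
$\gamma := \mathrm{d} \alpha \in W_w$, and the component $\gamma_0$ of
$\gamma$ of weight $w$ is a nonzero class in the cohomology of
$\gr \mf{g}$. We may assume $w \geq 1$ and $w + k \leq Q$: indeed
$\gamma_0$ has positive degree, and the differentials of the spectral
sequence start in weights at most $Q$.

Put $\alpha_\ep := \ep^{w+k} \delta_{1/\ep}^* \alpha$ and
$\gamma_\ep := \ep^w \delta_{1/\ep}^* \gamma$. These extend to $\ep = 0$
and satisfy conditions (1) and (2) of Theorem \ref{thm3.1}, with $S = V$.
By Poincar\'e duality there is a closed left invariant form $\beta$ on
$G_0$, of weight $Q - w$ and complementary degree, with
$\gamma_0 \wedge \beta \neq 0$. Let $\Phi := \chi \beta$, where $\chi$ is
a compactly supported function with nonzero integral. Conditions (3) and
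(4) hold with $l = 1$. Hence $e(G) \geq 1/(k+1) \geq 1/Q$.
\end{proof}

\section{Central Products}
\label{sec4}

From here on $G$ is as in Theorem \ref{thm0.1}. Let
$\bar{\mf{b}} := \mf{b} / \R z'$, and identify it with a graded complement
of $\R z'$ in $\mf{b}$. Then $\mf{b}$ is the central extension of
$\bar{\mf{b}}$ by a $2$-cocycle $\omega$ of weight $i$. We write
$A, B, \bar{B}, C, N$ for the groups with Lie algebras
$\mf{a}, \mf{b}, \bar{\mf{b}}, \mf{c}, \mf{n}$.

Take $V := \mf{a} \oplus \bar{\mf{b}}$ with its given grading. For
$x, x' \in \mf{a}$ and $y, y' \in \bar{\mf{b}}$ the bracket is
\begin{equation} \label{eqn4.1}
[x + y, x' + y']_\ep = [x,x'] + [y,y']_{\bar{\mf{b}}}
+ \ep^{j-i} \omega(y,y') z .
\end{equation}
At $\ep = 0$ this algebra is generated by $V_1$. So the grading splits the
lower central series of $\mf{g}$, and $G_0 = A \times \bar{B}$. The linear
projections of $V$ onto $\mf{c}$ and $\bar{\mf{b}}$ are homomorphisms
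$\pi_C : G_\ep \to C$ and $\pi_B : G_\ep \to \bar{B}$. Forms on $C$ and
$\bar{B}$ are pulled back along them without change of notation.

Since $z$ is split, there is a functional $\lambda$ on $V$, of weight $j$,
such that $\lambda(z) = 1$ and $\lambda$ vanishes on $[\mf{n}, \mf{n}]$
and on $\bar{\mf{b}}$. Let $\theta_\ep$ be the corresponding left
invariant $1$-form on $G_\ep$. By (\ref{eqn4.1}),
\begin{equation} \label{eqn4.2}
\mathrm{d} \theta_\ep = - \omega_A - \ep^{j-i} \omega ,
\end{equation}
where $\omega_A := \lambda([\cdot, \cdot]_{\mf{a}})$. The form $\omega_A$
restricts to zero on the fibers of $\pi_C$.

We will need a loop that detects $\omega$. The group $B$ is generated by
$\exp \mf{b}_1$, so there are $Y_1, \ldots, Y_T \in \mf{b}_1$ with
$\exp(Y_1) \cdots \exp(Y_T) = \exp(z')$. Following each $Y_a$ for unit
time gives a horizontal path in $B$, which projects to a horizontal loop
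$\ell : \R / T \mathbb{Z} \to \bar{B}$. Let $\zeta$ be the exponential
coordinate on $B$ dual to $z'$, and let $\theta'$ be the left invariant
form agreeing with $\mathrm{d} \zeta$ at the identity. The form
$\eta := \mathrm{d} \zeta - \theta'$ descends to $\bar{B}$. As $\theta'$
vanishes on horizontal paths,
\begin{equation} \label{eqn4.3}
\mathrm{d} \eta = \omega , \qquad \delta_t^* \eta = t^i \eta , \qquad
\int_\ell \eta = 1 .
\end{equation}

\begin{lem} \label{lem4.1}
There is a compactly supported smooth form $\Phi_B$ on $\bar{B}$ such that
$\int \omega \wedge \Phi_B = 1$, and $\mathrm{d} \Phi_B$ has weight
$\geq Q_B - 1$. Here $Q_B$ is the sum of the degrees of a homogeneous
basis of $\bar{\mf{b}}$.
\end{lem}

\begin{proof}
Let $\Sigma$ be a piecewise smooth $2$-chain with boundary $\ell$. By
(\ref{eqn4.3}), $\int_\Sigma \omega = 1$. Average the left translates of
$\Sigma$ against a smooth compactly supported probability density on
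$\bar{B}$. The resulting current is given by a compactly supported smooth
form $\Phi_B$. Since $\omega$ is left invariant,
$\int \omega \wedge \Phi_B = 1$.

The boundary of this current is an average of horizontal loops. So
$\mathrm{d} \Phi_B$ has zero product with every $1$-form of weight
$\geq 2$. This says that it has weight $\geq Q_B - 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm0.1}]
Since $z$ is central, (\ref{eqn4.1}) shows that $(i,j)$ is the only
defect. Theorem \ref{thm2.1} gives an SBE with error $O(r^e)$.

For the lower bound we verify the hypotheses of Theorem \ref{thm3.1}. Let
$Q_C$ and $Q_N$ be defined like $Q_B$, so that $Q = Q_C + Q_N + Q_B$.
Choose compactly supported forms of top degree $\nu$ on $C$ and $\mu$ on
$N$, each with integral $1$. Put
\[ \alpha_\ep := - \theta_\ep \wedge \nu , \qquad
\gamma_\ep := \omega \wedge \nu , \qquad
S := \pi_C^{-1}(\opn{supp} \nu) . \]
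The form $\nu$ is closed. Also $\omega_A \wedge \nu = 0$, because
$\omega_A$ vanishes on the fibers of $\pi_C$. Hence
$\mathrm{d} \alpha_\ep = \ep^{j-i} \gamma_\ep$ by (\ref{eqn4.2}).
Conditions (1) and (2) hold with
\[ w := Q_C + i , \qquad k := j - i . \]

Every element of $A$ is uniquely a product $n c$ with $n \in N$ and
$c \in C$. Let $\pi_N(nc) := n$. The fibers of $\pi_N$ are the cosets
$nC$, so the closed form $\pi_N^* \mu$ is annihilated by the left
invariant vector fields in $\mf{c}$. Its degree is $\dim \mf{n}$, and
therefore it has weight $Q_N$. Let $\chi$ be a compactly supported
function on $C$, equal to $1$ near $\opn{supp} \nu$, and define
\[ \Phi := (\chi \circ \pi_C) \cdot \pi_N^* \mu \wedge \Phi_B . \]
This form has compact support, since $(\pi_N, \pi_C) : A \to N \times C$
is a diffeomorphism. By Fubini's theorem
$\int \gamma_0 \wedge \Phi = \pm 1$, which is condition (4). Near $S$ one
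has $\mathrm{d} \Phi = \pm \pi_N^* \mu \wedge \mathrm{d} \Phi_B$, of
weight at least
\[ Q_N + Q_B - 1 = Q - w + (i - 1) . \]
So condition (3) holds with $l := i - 1$. Finally
$l/(k+l) = (i-1)/(j-1)$.
\end{proof}

Corollary \ref{cor0.2} is the case $i = n-1$, $j = m-1$.

\section{Measure Equivalence}
\label{sec5}

We use the following theorem of Cantrell \cite{Ca}, in the form for Lie
groups given in the appendix of \cite{DLT}. Suppose $G_0$ and $G$ are
$L^p$ measure equivalent, with $p \geq 1$. The coupling may be taken
ergodic. It provides a measure preserving action of $G_0$ on a probability
space $\Omega$, and a measurable cocycle $c : G_0 \times \Omega \to G$
with $|c(g, \cdot)| \in L^p$ for every $g$. The theorem says that there is
an automorphism $P$ of $G_0$ such that, for every $g \in G_0$,
\[ \delta_{1/R} \, c(\delta_R g, \cdot) \to P(g) \]
in probability as the integer $R$ tends to $\infty$. This formula shows
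that $P$ is graded. So after precomposing the action with $P^{-1}$ we may
assume that $P$ is the identity.

\begin{proof}[Proof of Theorem \ref{thm0.3}]
Put $u := j/i > 1$ and $p := 1 + u$, and suppose there is an $L^p$
coupling. Consider the random map $F(g) := c(g^{-1}, \cdot)^{-1}$. The law
of $F(g)^{-1} F(g g')$ depends only on $g'$, and its size is in $L^p$.
Also $\delta_{1/R} F(\delta_R g) \to g$ in probability.

The algebra $\mf{c} \cong \mf{a} / \mf{n}$ is spanned by an element $X$ of
degree $1$. We identify $C$ with $\R$ by means of $X$, and write
$\xi := \pi_C : G \to \R$.

\medskip \noindent
{\em Step 1. A cylinder.} Let $R$ be a power of $2$. Map the cylinder
$[-R, R] \times \R / TR \mathbb{Z}$ to $G_0 = A \times \bar{B}$ by
\[ \iota(a,b) := \bigl( \exp(aX), \, \delta_R \, \ell(b/R) \bigr) . \]
Cut each unit square into two triangles. The images of two vertices of a
triangle differ by right multiplication by an element of a fixed finite
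set. On each triangle let $h$ be the weighted average of the three values
of $F \circ \iota$, with the barycentric coordinates as weights. By Lemma
\ref{lem1.1}(2,4) these maps fit together to a continuous map $h$ into
$G$, and $\xi \circ h$ is affine on each triangle.

For a triangle $\Delta$ let $\kappa_\Delta$ be $1$ plus the largest
$D_1$-distance between its three values. The random variables
$\kappa_\Delta^p$ are uniformly integrable. Rescaling by
$\delta_{1/\kappa_\Delta}$, as in the proof of Lemma \ref{lem1.2}, we see
that on $\Delta$
\begin{equation} \label{eqn5.1}
|h^* \theta^a_1| \lesssim \kappa_\Delta^{w_a} ,
\end{equation}
and that $h$ stays within distance $\lesssim \kappa_\Delta$ of the three
values.

We claim that $\delta_{1/R} \circ h - \delta_{1/R} \circ \iota$ tends to
$0$ uniformly on the cylinder, in probability. At the points $(Ra, Rb)$,
with $a$ and $b$ fixed dyadic rationals, this is Cantrell's theorem. For
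vertices $x, x'$, Minkowski's inequality gives
\[ \mathbb{E} \, d_1(h(x), h(x'))^p \lesssim \| x - x' \|^p . \]
The cylinder has dimension $2 < p$. So the dyadic chaining argument of
Kolmogorov gives, for $1/R \leq \tau \leq 1$,
\[ \mathbb{E} \sup_{\| x - x' \| \leq \tau R} d_1(h(x), h(x'))^p
\lesssim R^p \tau^{p-2} , \]
the supremum being over vertices. In particular
$\max \kappa_\Delta = o(R)$ in probability. The claim follows by
approximating with a finite $\tau$-net of dyadic points and letting
$\tau \to 0$.

\medskip \noindent
{\em Step 2. A slice.} Choose $t$ uniformly in $[-R/2, R/2]$,
independently of $F$, and let $Z := \{ \xi \circ h = t \}$. Almost surely
$t$ is not the value at a vertex. By Step 1, with probability tending to
$1$, the function $\xi \circ h$ is less than $t$ on one boundary circle
and greater than $t$ on the other. Then $Z$ is a polygonal $1$-cycle,
homologous to a boundary circle, with at most one segment in each
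triangle.

Given $F$, the probability that $Z$ meets $\Delta$ is
$\lesssim \kappa_\Delta / R$. There are $4TR^2$ triangles. Writing
$\sum_Z$ and $\max_Z$ for the sum and maximum over the triangles that meet
$Z$, we get
\[ \mathbb{E} \sum\nolimits_Z \kappa_\Delta^u \lesssim R . \]
Similarly, for fixed $\tau > 0$ the probability that
$\max_Z \kappa_\Delta > \tau R^{1/u}$ is
\[ \lesssim R \, \sup_\Delta \mathbb{E} \bigl[ \kappa_\Delta ; \,
\kappa_\Delta > \tau R^{1/u} \bigr]
\leq \tau^{-u} \sup_\Delta \mathbb{E} \bigl[ \kappa_\Delta^p ; \,
\kappa_\Delta > \tau R^{1/u} \bigr] , \]
which tends to $0$. So in probability
$\sum_Z \kappa_\Delta^u = O(R)$ and $\max_Z \kappa_\Delta = o(R^{1/u})$.
By (\ref{eqn5.1}),
\begin{equation} \label{eqn5.2}
\Big| \int_Z h^* \theta_1 \Big| \lesssim
\bigl( \max\nolimits_Z \kappa_\Delta \bigr)^{j-u}
\sum\nolimits_Z \kappa_\Delta^u = o(R^{j/u}) = o(R^i) .
\end{equation}

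\medskip \noindent
{\em Step 3. The holonomy.} The cycle $h(Z)$ lies in a fiber of $\pi_C$.
This fiber is contractible, and by (\ref{eqn4.2}) and (\ref{eqn4.3}) the
form $\theta_1 + \eta$ is closed on it. Hence
\[ \int_Z h^* \theta_1 = - R^i \int_Z \bar{h}^* \eta , \qquad
\bar{h} := \delta_{1/R} \circ \pi_B \circ h . \]
Compare $\bar{h}$ with the map $\bar{\iota}(a,b) := \ell(b/R)$. By Step 1
they are uniformly $o(1)$ apart. When all $\kappa_\Delta \leq R$, the
cycles $\bar{h}(Z)$ and $\bar{\iota}(Z)$ have length
$\lesssim \sum_Z \kappa_\Delta / R$ by (\ref{eqn5.1}), and this is bounded
in probability. So the straight line homotopy between them has area
$o(1)$. By Stokes' theorem and (\ref{eqn4.3}),
\[ \int_Z \bar{h}^* \eta = \int_Z \bar{\iota}^* \eta + o(1)
= \pm 1 + o(1) \]
in probability. This contradicts (\ref{eqn5.2}).

Thus there is no $L^p$ coupling, and so none for any larger exponent. The
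lower bound for $G_{m,n}$ is the one proved in \cite{DLT}.
\end{proof}

\end{document}
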